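\documentclass[prl,twocolumn,aps]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact relaxation function of the ohmic two-state system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Integrability has given the frequency and damping rate of the
oscillations of the occupation probability $P(t)$ in the ohmic two-state
system, but not the function itself. We show that $\dot P(t)$ is an
analytic continuation of the equilibrium Kondo screening cloud, and
carry out the continuation with the Yang-Baxter relation and the
form-factor axioms. For dissipation $\frac12<g<1$ this gives $P(t)$ at
all times as a series of positive terms, containing only the known
form-factors of the current. For $\frac13<g<1$, $g\neq\frac12$, the
decay at large times is $B(T_bt)^{-1/2g}e^{-T_bt}$, which corrects
earlier predictions. For $g\le\frac13$ it is
$Ae^{-\gamma t}\cos\Omega t$. We determine both amplitudes, and check
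the solution analytically to second order around $g=0$ and $g=\frac12$.
\end{abstract}

\maketitle

A two-state system coupled to an ohmic bath is the basic model of quantum
dissipation \cite{leggett}. Its most studied observable is
$P(t)=\langle\sigma_z(t)\rangle$, for a spin that is held up at negative
times and released at $t=0$. At zero bias and temperature, and in the
scaling limit, $P$ depends only on the dissipation $0<g<1$ and on $T_bt$,
where $T_b$ is the Kondo scale. The model is integrable and its
equilibrium correlators are known \cite{lss}. The initial state is not an
eigenstate, however, and $P(t)$ has been known at all times only for
$g=\frac12$.

The main exact results at general $g$ are due to Lesage and Saleur
\cite{ls}. They introduced overlaps between eigenstates with different
boundary couplings, and argued that $P(t)$ is controlled by the poles of
the reflection matrices. For $g>\frac12$ they proposed
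$P=\sum_{n\ge1}a_ne^{-2nT_bt}$. For $g<\frac12$ they proposed the leading
behaviour $P\propto e^{-\gamma t}\cos\Omega t$, with
\begin{equation}
\gamma=T_b(1-\cos\pi\xi),\quad \Omega=T_b\sin\pi\xi,\quad
\xi=\frac{g}{1-g}.
\label{rates}
\end{equation}

This picture is known to be incomplete. The expansion around $g=\frac12$
\cite{egw} and renormalization group studies \cite{kennes,kashuba} contain
a branch cut contribution, quoted as $e^{-T_bt}t^{-1-|1-2g|}$. It leaves
$P$ with finitely many zeros just below $g=\frac12$, and the extent of
this ``partially coherent'' regime has been estimated \cite{kkm}. These
methods, like those for small $g$ \cite{ks}, are controlled only near a
free point. Elsewhere one has had to rely on numerical work, for which
large times are difficult \cite{orth}.

In this letter we compute $P(t)$. Let $f$ be the massless form-factors of
the current, $e^{\beta_j}$ the soliton energies, $E$ their sum, and
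$T_b=e^{\beta_b}$. For $\frac12<g<1$ and all $t$ we find
\begin{multline}
P(t)=-2(1-g)\cot\pi g\sum_{n=2,4,\ldots}\frac{1}{(n-1)!}
\int\prod_{j=2}^n\frac{d\beta_j}{2\pi}\\
\times\prod_{j=2}^n\coth^2\frac{\beta_j-\beta_b}{2}\;
|f(\beta_b,\beta_2,\ldots,\beta_n)|^2\,\frac{e^{-Et}}{E^2},
\label{main}
\end{multline}
where $|f|^2$ is summed over the charges of all $n$ particles. Every term
is positive, so $e^{T_bt}P(t)$ is completely monotone. The decay rates
form a continuum starting at $T_b$, instead of the discrete set $2nT_b$.
At large times,
\begin{equation}
P(t)\simeq B\,(T_bt)^{-1/2g}\,e^{-T_bt},\qquad
\tfrac13<g<1,\ g\ne\tfrac12 ,
\label{tail}
\end{equation}
where $B$, given in (\ref{B}), has the sign of $g-\frac12$. For
$g\le\frac13$ we obtain instead
\begin{gather}
P(t)=e^{-\gamma t}\left[A\cos\Omega t+o(1)\right],\label{osc}\\
A=\frac{2\cot\pi g}{1-g}\,
\frac{\sin\frac{\pi\xi}{2}}{\cos^2\frac{\pi\xi}{2}}\,
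\exp\left[-\int_0^{\pi\xi}\frac{u\,du}{\pi\sin u}\right].
\label{A}
\end{gather}
Thus $P$ changes sign infinitely often for $g\le\frac13$, a finite odd
number of times for $\frac13<g<\frac12$, and never for $g\ge\frac12$. To
our knowledge (\ref{main}), the exponent $1/2g$, the two amplitudes and
the exact boundary of the partially coherent regime are new. They are
exact in the sense of the form-factor bootstrap: they rest on its usual
analyticity and convergence assumptions, which we state below and do not
prove.

We begin with the known ingredients. After unfolding and the polaron
transformation, the bath is a free chiral boson $\phi$ and the interaction
is
\begin{equation}
H_I(t)=-\lambda\left[\sigma_+V_+(t)+\sigma_-V_-(t)\right],
\end{equation}
with $V_\pm=\,:\!e^{\pm i\phi}\!:$ and
$\langle V_+(t)V_-(0)\rangle=(it+0)^{-2g}$. The initial state is
$|+\rangle\otimes|0\rangle$. The Kondo scale is $T_b=T(\lambda)$, where in
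this normalization \cite{blz}
\begin{equation}
T(\lambda)=\frac{\Gamma(\frac\xi2)}{\sqrt\pi\,\Gamma(\frac{1+\xi}2)}
\left[\lambda\,\Gamma(1-g)\right]^{1/(1-g)} .
\end{equation}
The incoming current $j=-\partial_t\phi/2\pi g$ obeys
$[j(t),V_\pm(t')]=\mp2\delta(t-t')V_\pm$. If $U$ is the evolution operator
from $0$ to any time $\ell>t$, the outgoing current is therefore
\begin{equation}
j_{\rm out}(t)=U^\dagger j(t)U=j(t)-\dot\sigma_z(t).
\label{cons}
\end{equation}

The bath has a basis of massless sine-Gordon particles, which scatter on
the impurity one by one \cite{fendley,lss}. A soliton or antisoliton of
energy $\omega=e^\beta$ is multiplied by
\begin{equation}
R=\frac{iT_b-\omega}{iT_b+\omega},
\label{R}
\end{equation}
up to constant phases that cancel in neutral states. For $g<\frac12$ there
are also breathers $1\le k<1/\xi$, made of two solitons at
$\beta\pm i\theta_k$, with $\theta_k=\frac\pi2(1-k\xi)$. Their energy is
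$2e^\beta\cos\theta_k$. For a breather, each one-particle factor below
means the product of the factors of its two constituents.

We write $\int d\mu$ for the sum over particle numbers and types, with
measure $\frac1{n!}\prod_j\frac{d\beta_j}{2\pi}$, and
$f=\langle0|j(0)|\beta_1\ldots\beta_n\rangle$. All the $f$ are known
\cite{smirnov,lss}, and they are homogeneous of degree one in the
energies. For two particles, with $\beta=\beta_1-\beta_2$ \cite{kw},
\begin{equation}
|f_{+-}|^2=\frac{2e^{\beta_1+\beta_2}}{g^2}\,
\frac{\sinh^2(\beta/2)\,N(\beta)}{\cosh(\beta/\xi)+\cos(\pi/\xi)},
\label{f2}
\end{equation}
\begin{equation}
\ln N=\int_0^\infty\frac{du}{u}\,
\frac{(\cosh2u\cos\frac{2u\beta}{\pi}-1)\sinh(\xi-1)u}
{\sinh2u\,\cosh u\,\sinh\xi u}.
\end{equation}
In equilibrium, current conservation gives the matrix elements of the spin
with incoming states \cite{lss},
\begin{equation}
\langle\beta_1\ldots\beta_n|\sigma_z|0\rangle=
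\frac{f^*}{iE}\Big(1-\prod_jR_j^{-1}\Big).
\label{spin}
\end{equation}

To connect (\ref{spin}) with $P(t)$, we give the two branches of the
Keldysh contour independent complex couplings. Define
\begin{multline}
L_{s's}(x)=\sum_nx^n\int_{0<t_1<\cdots<t_n<\ell}d^nt\\
\times\prod_{j<k}(t_k-t_j)^{2g\epsilon_j\epsilon_k}
:\!e^{i\sum_j\epsilon_j\phi(t_j)}\!:\,,
\label{L}
\end{multline}
where $\epsilon_j=(-1)^js$ and $n$ is restricted by $s'=(-1)^ns$. For
$g\ge\frac12$ the integrals are defined by continuation in $g$. Their poles
renormalize the ground state energy and cancel in the ratios below. These
are the Lax operators of \cite{blz}. Their half-infinite limits and their
Yang-Baxter algebra were used in \cite{jost} to compute ground state
overlaps, and we borrow this tool. Consider
\begin{equation}
m(t)=\lim_{\ell\to\infty}
\frac{\sum_{s,s'}s\,\langle L_{-s',-s}(x)\,j(t)\,L_{s's}(y)\rangle}
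{\sum_{s,s'}\langle L_{-s',-s}(x)\,L_{s's}(y)\rangle},
\label{m}
\end{equation}
and call it $m_\psi$ when
\begin{equation}
x=\lambda e^{i(1-g)\psi},\qquad y=\lambda e^{-i(1-g)\psi}.
\label{path}
\end{equation}

Two values of $\psi$ have a direct meaning. Put $Q=(s'-s)/2$, so that
$\sum_{j<k}\epsilon_j\epsilon_k=(Q^2-n)/2$. Normal ordering the Dyson
series gives
\begin{align*}
U_{s's}&=e^{i\pi gQ^2/2}L_{s's}(\lambda e^{i\pi(1-g)/2}),\\
(U_{s's})^\dagger&=e^{-i\pi gQ^2/2}L_{-s',-s}(\lambda e^{-i\pi(1-g)/2}).
\end{align*}
Unitarity, spin reversal and (\ref{cons}) then imply
\begin{equation}
m_{-\pi/2}(t)=-\dot P(t).
\label{quench}
\end{equation}

For the second value, take more generally $T(x)=iT_1$ and $T(y)=-iT_2$
with $T_{1,2}>0$. The case $T_1=T_2=T_b$ is $\psi=\frac\pi2$. The operator
ordering in (\ref{m}) allows us to turn the contour of $L(x)$ to the
negative imaginary axis, and that of $L(y)$ to the positive one. All
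phases cancel. What remains is the Coulomb gas of an imaginary time
evolution in which the Kondo scale changes from $T_2$ to $T_1$ at the
origin, where the spin equals $-s$. Inserting incoming eigenstates gives,
for ${\rm Re}\,t>0$ and ${\rm Im}\,t<0$,
\begin{equation}
m=\int d\mu\,f\,G\,e^{-iEt},\quad
G=-\frac{{}_1\langle\beta_1\ldots\beta_n|\sigma_z|0\rangle_2}
{{}_1\langle0|0\rangle_2}.
\label{G}
\end{equation}
So $-m_{\pi/2}$ is the equilibrium screening cloud, and $G$ is an overlap
of the kind introduced in \cite{ls}. On the other side of the two
contours, ${\rm Re}\,t<0$, the field is outgoing. There (\ref{R}) replaces
$G$ by
\begin{equation}
G^{\rm out}=G\prod_j\frac{T(x)-\omega_j}{T(x)+\omega_j}.
\label{out}
\end{equation}

We can now state our two assumptions. A line with coupling $x$ describes
an ordinary impurity when it is drawn in the direction $-\arg T(x)$. A
particle of complex energy $\omega$ propagates in the direction
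$-\arg(i\omega)$, along which $e^{-i\omega t}$ decays. The two lines cut
the plane into two sectors, one for $G$ and one for $G^{\rm out}$.

(i) As $\ell\to\infty$ the far ends of the lines decouple, so the lines
may be rotated. Each of $G$ and $G^{\rm out}$ is analytic in $\ln x$,
$\ln y$ and the rapidities while the particles point into its closed
sector, apart from the usual bulk poles in rapidity differences. This is
the physical strip axiom for an impurity without bound states
\cite{smirnov,ls,lukyanov}.

(ii) The function $m_\psi$ is continuous at $\psi=-\frac\pi2$, and in sums
over states, continuations and limits may be taken term by term.

By (i) we may replace $\omega_j$ by $-ie^{\beta_j}$ in (\ref{G}). Write
$F_\psi=-iG$ for the result, with the couplings (\ref{path}). For
$0\le\psi\le\frac\pi2$ it is regular at real rapidities, and
\begin{gather}
m_\psi(t)=\int d\mu\,f\,F_\psi\,e^{-Et},\label{spec}\\
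F_{\pi/2}=\frac{f^*}{E}
\Big[1-\prod_j\frac{T_b-e^{\beta_j}}{T_b+e^{\beta_j}}\Big],
\label{Feq}
\end{gather}
where (\ref{Feq}) follows from (\ref{spin}). It remains to reach negative
$\psi$, that is, to exchange $x$ and $y$.

The exchange is governed by an operator identity. Let
\begin{align*}
X_+(x,y)&=\textstyle\sum_{s,s'}L_{-s',-s}(x)L_{s's}(y),\\
X_-(x,y)&=\textstyle\sum_{s,s'}s\,L_{-s',-s}(x)L_{s's}(y).
\end{align*}
Then $X_+$ and $X_-/D$ are symmetric in $x$ and $y$, where
\begin{equation}
D(x,y)=x^2-y^2+2ixy\sin\pi g .
\label{D}
\end{equation}
This is a component of the Yang-Baxter relation \cite{blz}, and it has a
short direct proof. Set $q=e^{i\pi g}$. On normal ordering, a flip
$(\epsilon,t)$ of the first line and a flip $(\epsilon',t')$ of the second
produce $|t-t'|^{2g\epsilon\epsilon'}q^{\epsilon\epsilon'{\rm sgn}(t-t')}$.
Attach the phase to the later flip. The earlier charges of the other line
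add up to half the change of its spin. The terms containing the initial
spins cancel, since the two spins are opposite at both ends. Hence $X_\pm$
is a sum of integrals as in (\ref{L}), now over arbitrary charge
sequences, with coefficients
$\langle u_+|K_{\epsilon_n}\cdots K_{\epsilon_1}|u_\pm\rangle$. Here
$u_\pm=|{-}{+}\rangle\pm|{+}{-}\rangle$ and
\begin{equation}
K_\pm=x\,\sigma_1^\pm q^{\pm\sigma_2^z/2}
+y\,q^{\mp\sigma_1^z/2}\sigma_2^\pm .
\end{equation}
With $c_\pm=xq^{1/2}\pm yq^{-1/2}$ and $d_\pm=xq^{-1/2}\pm yq^{1/2}$,
\begin{gather*}
K_+u_\pm=c_\pm|{+}{+}\rangle,\qquad K_-u_\pm=\pm c_\pm|{-}{-}\rangle,\\
K_\mp|{\pm}{\pm}\rangle=\tfrac12(d_+u_+\pm d_-u_-).
\end{gather*}
Each coefficient with $n>0$ is thus $d_+c_\pm$ times a polynomial in the
two symmetric quantities $c_\pm d_\pm=x^2+y^2\pm2xy\cos\pi g$. The term
$n=0$ occurs only in $X_+$, and $d_+c_-=D$. This proves the identity.

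For real $x$ and $y$ both lines lie on the positive axis, and the outgoing
sector fills the cut plane. There
$G^{\rm out}=\langle\beta_1\ldots\beta_n|X_-|0\rangle/\langle X_+\rangle$,
so $G^{\rm out}/D$ is symmetric. We combine this with (\ref{out}) and
continue to (\ref{path}), where $T(x)=T_be^{i\psi}$ and
$T(y)=T_be^{-i\psi}$. The result is the reflection formula
\begin{equation}
F_{-\psi}=\kappa\,F_\psi\prod_jw(\beta_j-\beta_b),
\label{refl}
\end{equation}
with
\begin{equation*}
\kappa=\frac{\sin\pi g-\sin2(1-g)\psi}{\sin\pi g+\sin2(1-g)\psi},\quad
w(\beta)=\frac{\cosh\beta+\sin\psi}{\cosh\beta-\sin\psi}.
\end{equation*}
Put $\psi=\frac\pi2-\chi$. Equations (\ref{quench}), (\ref{spec}) and
(\ref{refl}) give
\begin{equation}
-\dot P(t)=\lim_{\chi\to0}\kappa\int d\mu\,fF_\psi
\prod_jw(\beta_j-\beta_b)\,e^{-Et},
\label{master}
\end{equation}
where the integral is continued from $\chi=\frac\pi2$. The prefactor
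vanishes in the limit, while two poles of $w$ pinch the real axis:
\begin{equation}
\kappa\simeq-(1-g)\chi\cot\pi g,\qquad
\chi\,w(\beta)\to4\pi\delta(\beta).
\label{lim}
\end{equation}
As anticipated in \cite{ls}, $P(t)$ comes entirely from the poles of the
reflection matrices. We must now count how many particles sit on them.

At $g=\frac12$ only two-particle states contribute, with
$|f_{+-}|^2=4e^{\beta_1+\beta_2}$, and $\kappa=\tan^2(\chi/2)$ has a
double zero. Both particles must be pinched. The bracket in (\ref{Feq})
equals one at a pinch, so
\begin{equation*}
-\dot P=\frac{\chi^2}{4}\Big(\frac{4\pi}{\chi}\Big)^2
\frac{4T_b^2}{(2\pi)^2}\frac{e^{-2T_bt}}{2T_b}=2T_be^{-2T_bt}.
\end{equation*}
This is the known result \cite{leggett}. Its normalization $P(0)=1$ was
not put in.

For $g>\frac12$ there are only solitons, and no pole crosses the real axis
while $\chi>0$. The bulk $S$ matrix equals $-1$ at zero rapidity
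difference, so both $f$ and $F_\psi$ vanish when two rapidities coincide.
Consider the region where $p$ rapidities lie within $O(\chi)$ of
$\beta_b$. The factor $\kappa$ gives $\chi$, the integrals of $w$ give
$\chi^{-p}$, and the zeros give $\chi^{p(p-1)}$. The total is
$\chi^{(p-1)^2}$, so only $p=1$ survives. One particle has energy $T_b$,
and the others remain free, with weight
$w=\coth^2\frac12(\beta_j-\beta_b)$. Their double poles are cancelled by
the zeros of $|f|^2$. We insert (\ref{Feq}) and (\ref{lim}), count the $n$
choices of pinched particle, and integrate over time using $P(\infty)=0$.
This gives (\ref{main}).

By (\ref{f2}), the first term of the series is
\begin{equation}
P_2(t)=-\frac{(1-g)\cot\pi g}{\pi g^2}\int
\frac{d\beta\,N(\beta)\,e^{-T_bt(1+e^\beta)}}
{\cosh(\beta/\xi)+\cos(\pi/\xi)} .
\label{P2}
\end{equation}
The other terms are positive and have $E\ge T_b$. The truncation error is
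therefore bounded at all times:
\begin{equation}
0\le P(t)-P_2(t)\le[1-P_2(0)]\,e^{-T_bt}.
\end{equation}

At large times the free particles have energies of order $1/t$. For large
$|\beta|$ one has $N\simeq N_\infty e^{-|\beta|(\xi-1)/2\xi}$, with
\begin{equation*}
N_\infty=\sqrt\xi\,\exp\int_0^\infty\frac{du}{u}\,
\frac{\sinh u\,\sinh(\xi-1)u}{2\cosh^2u\,\sinh\xi u}.
\end{equation*}
The weight in (\ref{P2}) then decays as $2N_\infty e^{-|\beta|/2g}$, which
gives the power in (\ref{tail}).

The higher terms carry the same power, and they can be summed using the
asymptotic factorization of form-factors \cite{smirnov}. When one soliton
has much more energy than the other particles, its $S$ matrix with them
reduces to a constant phase. The leading part of $f$ then obeys, in the
other rapidities, the form-factor equations of a chiral field of unit
soliton charge. The lowest such field is $e^{\pm i\phi/2g}$, of dimension
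$1/4g$, and (\ref{f2}) shows that its coefficient is not zero. The $\coth$
factors tend to one, so the sum in (\ref{main}) rebuilds the two-point
function $t^{-1/2g}$ of this field. Let $0<z\le1$ be the share of
one-particle states in that two-point function. Then $P\simeq P_2/z$,
which is (\ref{tail}) with
\begin{equation}
B=-\frac{2(1-g)\cot\pi g}{\pi g^2}\,
\Gamma\Big(\frac1{2g}\Big)\frac{N_\infty}{z}.
\label{B}
\end{equation}
The number $z$ is a bulk constant. In the notation of \cite{lz}, with
soliton mass $M$,
\begin{equation*}
z=\frac{1}{2\pi}\,\Gamma\Big(\frac1{2g}\Big)\Big(\frac2M\Big)^{1/2g}
{\bf Z}_1\Big(\frac1{4\sqrt g}\Big).
\end{equation*}
Equation (3.1) of that paper is a conjectured closed form for ${\bf Z}_1$,
tested there in several ways. The exponent in (\ref{tail}) and the sign of
$B$ do not depend on it.

For $g<\frac12$, breather $k$ carries in (\ref{master}) the factor
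$w(\beta-\beta_b+i\theta_k)\,w(\beta-\beta_b-i\theta_k)$. Its poles at
$\beta=\beta_b\pm i(\chi-\theta_k)$ cross the real axis at
$\chi=\theta_k$. We keep all contours real and add the residues. As
$\chi\to0$, the energy of a breather fixed in this way tends to
\begin{equation}
E_k^\pm=T_b\left(1-e^{\pm i\pi k\xi}\right).
\end{equation}
A fixed rapidity may in turn push bulk poles across other contours. All
these poles move at unit speed with $\chi$, and none crosses before
$\chi=\theta_1$. Every rapidity therefore satisfies
$|{\rm Im}\,\beta_j|\le\theta_1-\chi<\psi$. We thus stay in the domain
(i), and every particle has an energy with positive real part.

It follows that each residue term has
${\rm Re}\,E\ge{\rm Re}\,E_1^\pm=\gamma$. Such a term is
$o(e^{-\gamma t})$ unless the state is a single lowest breather. For that
state $|f|^2=ZE^2/\pi g$, where \cite{kw,bfkz}
\begin{equation*}
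Z=(1+\xi)\frac{\pi\xi/2}{\sin(\pi\xi/2)}
\exp\left[-\int_0^{\pi\xi}\frac{u\,du}{\pi\sin u}\right]
\end{equation*}
is the sine-Gordon wave function renormalization. At either of its two
poles, the residue of the singular factor $w$ contributes $4\pi/\chi$. The
other factor tends to $-\cot^2\theta_1=-\tan^2(\pi\xi/2)$, and the bracket
in (\ref{Feq}) is again one. Since $E_1^\pm=\gamma\mp i\Omega$, the two
poles add to $P(t)$ the term
\begin{equation}
\frac{4Z}{\pi\xi}\cot\pi g\,\tan^2\frac{\pi\xi}{2}\;
e^{-\gamma t}\cos\Omega t .
\label{br}
\end{equation}
Its amplitude is (\ref{A}), and there is no phase shift.

The terms without residues survive only through a soliton pinch. They
behave as in (\ref{tail}), by the argument given above. Now
$\gamma\le T_b$ exactly when $g\le\frac13$. In that range (\ref{br})
dominates, which gives (\ref{osc}). For $\frac13<g<\frac12$ the term
(\ref{br}) is still present, but the negative tail (\ref{tail}) eventually
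dominates. Since $P$ is analytic for $t>0$ and $P(0)=1$, it then changes
sign a finite odd number of times. We have not listed the faster decaying
residue terms, so the formula for all times is fully explicit only for
$g\ge\frac12$.

We finally test these results, which contain no adjustable constant.
First let $g=\frac12+\delta$ with $\delta>0$ small, and $\tau=T_bt$. To
first order only (\ref{P2}) contributes, and
\begin{equation*}
P=e^{-2\tau}+4\delta\,e^{-\tau}\,{\rm p.v.}\!\int_0^\infty du\,
\frac{e^{-\tau u}-e^{-\tau}}{(u-1)^2}.
\end{equation*}
To this order the Laplace transform is $1/(s+\Sigma)$ with
$\Sigma=2T_b[1+2\delta\ln(1+s/T_b)]$, the self-energy found in
\cite{egw,kennes}. For $\delta<0$, (\ref{A}) gives $A\simeq2(1+4\delta)$,
again as in \cite{kennes}.

A stronger test is the sum rule $P(0)=1$ at order $\delta^2$, which
involves four particles. With $\eta=\xi-1\simeq4\delta$,
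\begin{align*}
\ln N(\beta)&=\eta\left(1-\tfrac\beta2\tanh\tfrac\beta2\right)+O(\eta^2),\\
\ln N(0)&=\eta-\pi^2\eta^2/8+O(\eta^3).
\end{align*}
If $N$ were equal to one, (\ref{P2}) at $t=0$ would be
$\xi^{-1}(1+3\pi^2\eta^2/16)$. This is multiplied by $N(0)$, and the
variation of $N$ adds $-\pi^2\eta^2/8$. Hence
\begin{equation}
P_2(0)=1-(\pi^2-8)\delta^2+O(\delta^3).
\label{deficit}
\end{equation}
To first order, the four-particle form-factor follows from its kinematical
residues (see also \cite{bfkz}):
\begin{equation*}
|f_{++--}|=\pi\delta E\,
\frac{\big|\sinh\frac{\beta_{12}}2\sinh\frac{\beta_{34}}2
\sinh\frac{\beta_{13}+\beta_{24}}2\big|}
{\prod_{j<k}\cosh\frac{\beta_{jk}}2}.
\end{equation*}
It contributes at order $\delta^2$ when a particle of opposite charge, say
$\beta_3$, lies close to $\beta_1=\beta_b$. As in (\ref{f2}), $|f|^2$ then
acquires the factor $\beta_{13}^2/(\beta_{13}^2+\pi^2\eta^2)$, and the
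$\beta_3$ integral gives $1/2\pi\delta$. With
$a,b=\tanh\frac12(\beta_{2,4}-\beta_b)$, the term $n=4$ of (\ref{main})
becomes
\begin{equation}
P_4(0)\simeq\delta^2\!\int_{-1}^1\!\int_{-1}^1\!da\,db
\Big(\frac{a-b}{1-ab}\Big)^2=(\pi^2-8)\delta^2 .
\end{equation}
This cancels the deficit in (\ref{deficit}) exactly.

Our exponent $1/2g\simeq1-2\delta$ agrees with the value $1+2|\delta|$ of
\cite{egw,kennes} only for $\delta<0$. Since $B\simeq4\delta$, the
difference is of order $\delta^2$ in $P$, beyond the order that those
calculations include in full (see the discussion in \cite{kashuba}). The
weight in (\ref{P2}) is even in $\beta$, so at this order the same
exponent governs short times. There it matches the exact law
$1-P\propto t^{2-2g}$.

The last test is at small $g$, and uses no integrability. In the blip
expansion \cite{leggett}, two blips of lengths $\tau_1,\tau_2$ at distance
$r$ interact through $Y^{\pm2g}$, where
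\begin{equation*}
\ln Y=-\int_0^\infty\frac{du}{u}\,e^{-ur}(1-e^{-u\tau_1})(1-e^{-u\tau_2}).
\end{equation*}
Averaging over the sign leaves $1+2g^2\ln^2Y$. We sum over the free blips
between the two, and set $\zeta=4\lambda^2\Gamma(1-2g)s^{2g-2}\cos\pi g$.
The Laplace transform $\hat P(s)$ then satisfies
\begin{gather*}
1/(s\hat P)=1+\zeta-2g^2\zeta^2I(\zeta)+O(g^3),\\
I(\zeta)=\int_0^\infty\!\!\int_0^\infty
\frac{du\,dv\;uv\,(1+\rho)^2}{(1+u)^2(1+v)^2\rho\,(\rho^2+\zeta)},
\end{gather*}
with $\rho=1+u+v$. Integrating first at fixed $\rho$ gives
$I(-1)=\pi^2/12$ and $I'(-1)=\pi^2/48-1/4$. The poles near $\zeta=-1$ have
total weight $[1-2g^2(I-I')]/(1-g)$, that is
\begin{equation}
A=\frac1{1-g}\Big[1-\Big(\frac12+\frac{\pi^2}8\Big)g^2+O(g^3)\Big].
\end{equation}
This coincides with the expansion of (\ref{A}).

The prefactor in (\ref{main}) tends to $2/\pi$ as $g\to1$, so the same
series with $SU(2)$ form-factors should describe the isotropic Kondo
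model. The exchange identity holds in any state of the bath, and may also
give access to $P(t)$ at finite temperature or bias.

\end{document}
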